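# How irreversible is the signal of a granular intruder? A sharp law for its growth with time resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** One measured signal can show that a system is out of equilibrium, but the amount of its irreversibility depends on its whole multi-time statistics. A test case is the rotator in a shaken granular gas, which Lucente *et al.* described by a linear model with Poisson kicks and a hidden Gaussian force. The entropy production of that model is infinite. Here we study the relative entropy rate between the velocity record, sampled at interval $\tau$, and its time reverse, with no Markov or weak-noise approximation. We prove that this rate is positive and finite for every $\tau$, and that it grows as $\sqrt{\ln(1/\tau)/\tau}$, with a prefactor that we compute. For a general hidden force with spectral tail $|k|^{-s}$, the rate has an explicit finite limit if $s<1$ and grows as $[\ln(1/\tau)/\tau]^{1-1/s}$ if $s>1$. In the second regime the usual one-step estimator has the wrong exponent.

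*Introduction.* The statistical difference between a trajectory and its time reverse is the basic mark of a non-equilibrium steady state. Its intrinsic measure is a relative entropy per unit time, which for a partially observed system bounds the entropy production from below [1,2]. This rate is seldom known when some variables are hidden, because the observed process has memory. Gaussian models are of no help for a scalar signal, since they are always reversible [3,4].

Granular gases provide a concrete instance. Lucente *et al.* [5] measured the angular velocity $\omega$ of a blade in a vibrated granular medium. Following Pomeau [6], they detected irreversibility through $H(t)=\langle\omega(t)\omega^3(0)\rangle-\langle\omega^3(t)\omega(0)\rangle$. They reproduced the data with a linear model containing Poisson kicks and one hidden variable, and remarked that its entropy production diverges, as also happens in some degenerate diffusions [7]. Finite expressions were later derived for fully observed jump processes with thermal white noise [8,9], and a scale-dependent Markov estimator was developed [8,10]. For partial observation there are lower bounds from correlation functions [11–13] and perturbative results on three-time records [14]. To our knowledge, neither the irreversibility rate of the intruder's signal nor its order of growth with resolution has been determined.

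In this Letter we obtain the exact asymptotic rate for the model of Ref. [5], and extend the result to hidden Gaussian forces with general power-law spectral tails. The proof also provides an explicit statistic of the record that attains this rate.

*Setup.* We consider the stationary solution of

$$\dot\omega+\gamma\omega=\Omega(t)+\xi(t),\qquad \xi(t)=\sum_j z_j\,\delta(t-t_j).\tag{1}$$

The times $t_j$ form a Poisson process of rate $\lambda$. The kicks $z_j$ are independent, with $\langle z^4\rangle<\infty$ and an even density obeying $C^{-1}e^{-Cz^2}\le\rho(z)\le C$. The hidden force $\Omega$ is centered, stationary, Gaussian and independent of $\xi$, with $\langle\Omega(t)\Omega(0)\rangle=\int S(k)e^{ikt}dk/2\pi$. We assume that $S$ is continuous and strictly positive, and that

$$S(k)\simeq A|k|^{-s}\quad(|k|\to\infty),\qquad s\ge0.\tag{2}$$

Here $\simeq$ means that the ratio tends to one. The model of Ref. [5] has normal kicks of variance $\sigma^2$ and $S=\sigma_2^2/(k^2+\mu^2)$, so $s=2$ and $A=\sigma_2^2$. A force generated by any finite number of linear hidden variables has a rational spectrum, and hence even $s$.

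The observer records only $\omega_n=\omega(n\tau)$. With $D$ the relative entropy, the irreversibility rate is

$$\Sigma(\tau)=\limsup_{N\to\infty}\frac{D(\omega_N,\dots,\omega_0\,\|\,\omega_0,\dots,\omega_N)}{N\tau}.\tag{3}$$

All our statements also hold with $\liminf$. The order of the arguments is immaterial because reversal is an involution. So is the parity assigned to $\omega$, because the process is symmetric under $\omega\to-\omega$.

*Results.* We prove four statements.

(i) For every $\tau>0$, one has $0<\Sigma(\tau)<\infty$.

(ii) If $s<1$, then

$$\lim_{\tau\to0}\Sigma(\tau)=2\gamma^2\lambda\langle z^2\rangle\int\frac{dk}{2\pi}\frac{1}{(k^2+\gamma^2)S(k)}.\tag{4}$$

(iii) For $s>1$, let $e_s$ be the infimum of $E[h]=\int|q|^{s-2}|\hat h(q)|^2dq/2\pi$ over smooth $h$ supported in $(0,1)$ with $\int h=1$. It is positive. Define

$$L=\frac{s+3}{2}\ln\frac1\tau,\qquad v=\Big(\frac L\tau\Big)^{1-1/s},$$

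$$J(\Delta)=\inf_{b>0}\Big[b+\frac{e_s\Delta^2}{2Ab^{s-1}}\Big]=\frac{s}{s-1}\Big[\frac{(s-1)e_s\Delta^2}{2A}\Big]^{1/s}.\tag{5}$$

There is a constant $\kappa_s>0$, depending only on $s$, such that as $\tau\to0$

$$\kappa_s-o(1)\le\frac{\Sigma(\tau)}{\lambda\langle J(2\gamma z)\rangle\,v}\le1+o(1).\tag{6}$$

For even $s=2p$ the two bounds coincide:

$$\kappa_{2p}=1,\qquad e_{2p}=(2p-1)\Big[\frac{(2p-2)!}{(p-1)!}\Big]^2.\tag{7}$$

(iv) If $s>1$, the one-step estimator $\Sigma_1(\tau)=D(\omega_1,\omega_0\|\omega_0,\omega_1)/\tau$ satisfies $\liminf_{\tau\to0}\tau\Sigma_1(\tau)>0$. Hence $\Sigma_1/\Sigma\to\infty$.

For the granular model, statement (iii) gives our main result,

$$\boxed{\;\Sigma(\tau)\simeq\frac{2\gamma\lambda\langle|z|\rangle}{\sigma_2}\sqrt{\frac{5\ln(1/\tau)}{\tau}}\;}\qquad\langle|z|\rangle=\sigma\sqrt{2/\pi}.\tag{8}$$

The unit of time inside the logarithm does not affect the leading order.

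This information is absent from $H$. The Gaussian force contributes no fourth cumulant, so for every $S$ one recovers the expression of Ref. [5],

$$H(t)=\frac{\lambda\langle z^4\rangle}{4\gamma}\big(e^{-\gamma t}-e^{-3\gamma t}\big),\qquad t>0.\tag{9}$$

Signals with identical $H$ can therefore have a bounded or a divergent rate. For example, adding white noise of intensity $\sigma_1^2$ to the force in the granular model gives $s=0$, and Eq. (4) becomes

$$\lim_{\tau\to0}\Sigma=\frac{\gamma\lambda\sigma^2}{\sigma_1^2}\,\frac{\gamma\nu+\mu^2}{\nu(\gamma+\nu)},\qquad\nu^2=\mu^2+\frac{\sigma_2^2}{\sigma_1^2}.$$

At $\sigma_2=0$ this reduces to the Markov value $\gamma\lambda\sigma^2/\sigma_1^2$ of Ref. [8]. The quantity $\Sigma_1$ is the fine-partition limit of the estimator introduced there, whose authors warned that it need not be a lower bound. Statement (iv) shows that for the intruder it overshoots by an unbounded factor.

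Before proving these statements we describe the picture behind Eq. (8). In a reversed record, the exponential relaxation precedes each jump. To imitate this, the forward dynamics needs a step of height $\Delta=2\gamma z$ in the continuous force $\Omega$. Making the step within one sampling interval has a cost, in log-probability, of order $\Delta^2/\sigma_2^2\tau$. It is cheaper to spread the step over $n$ intervals and to mask it in each of them with a small kick. Such a kick occurs with probability $\lambda\tau$ and must be accurate to order $\tau^{3/2}$, so it costs $L=\frac52\ln(1/\tau)$. Minimizing $nL+\Delta^2/(2\sigma_2^2n\tau)$ gives Eq. (8). This balance of a length against a gradient energy is of the type studied by Alt and Caffarelli [15]. The main work is to prove that no other imitation is cheaper.

*Derivation.* We use standard properties of $D$ [16]: the chain rule, data processing, joint convexity, joint lower semicontinuity under weak convergence, and the Donsker–Varadhan formula

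$$D(Q\|P)=\sup_\psi\big[\langle\psi\rangle_Q-\ln\langle e^\psi\rangle_P\big].\tag{10}$$

Constants $C$ are independent of $N$ and of small $\tau$, while $C_\tau$ may depend on $\tau$. The unit step function is $\Theta$. For $s>1$ we set $\ell_0=(\tau/L)^{1/s}$, so that

$$v=L\ell_0/\tau=\ell_0^{1-s},\qquad \tau/\ell_0=L/v\to0 .$$

**1. The reversed record.** Let $a=e^{-\gamma\tau}$, call $((n-1)\tau,n\tau]$ bin $n$, and put $B_n[f]=\int_{\text{bin }n}e^{-\gamma(n\tau-t)}f(t)\,dt$. The residuals of the forward record are

$$Y_n=\omega_n-a\omega_{n-1}=B_n[\Omega]+K_n,\qquad K_n=B_n[\xi].\tag{11}$$

The $K_n$ are independent and symmetric. Each has an atom of mass $e^{-\lambda\tau}$ at zero, and the rest of its law has a density

$$C^{-1}\tau e^{-Cx^2}\le\rho_\tau(x)\le C\tau.\tag{12}$$

We call a bin *kicked* if $K_n\neq0$. Conditioned on this, $K_n$ tends to $z$ in law as $\tau\to0$, with bounded fourth moment.

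We have $\omega_n=G_n+\sum_{j\le n}a^{n-j}K_j$, where $G$ is the response to $\Omega$. Since $G$ is scalar, stationary and Gaussian, it is reversible. The reversed record thus has the law of $\tilde\omega_n=G_n+\sum_{j>n}a^{j-n-1}K_j$, with residuals

$$\tilde Y_n=B_n[\Omega+\varphi]-aK_n,\qquad\varphi(t)=\sum_jK_j\,u\big((j-1)\tau-t\big),\tag{13}$$

where $u(t)=2\gamma e^{-\gamma t}\Theta(t)$. Indeed, for $j>n$ the coefficient of $K_j$ is $(1-a^2)a^{j-n-1}$ on both sides.

Let $\Gamma$ be the covariance matrix of $(G_0,\dots,G_N)$, and define

$$|x|_G^2=x^{T}\Gamma^{-1}x,\qquad\|f\|^2=\int\frac{dk}{2\pi}\frac{|\hat f(k)|^2}{S(k)}.$$

Then $D(G+x\|G+x')=\frac12|x-x'|_G^2$. The sampled response to a force $f$ is $(\mathcal Rf)_n=\sum_{j\le n}a^{n-j}B_j[f]$, and the Cauchy–Schwarz inequality gives $|\mathcal Rf|_G\le\|f\|$.

Let $\chi_n$ be a fixed smooth bump, rescaled into bin $n$ and normalized by $B_n[\chi_n]=1$. Then

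$$\|\chi_n\|^2\le C\tau^{-1-s},\qquad|x|_G^2\le C_\tau\sum_nx_n^2.\tag{14}$$

The first bound follows by scaling. For the second, write $x=\mathcal R\sum_n(x_n-ax_{n-1})\chi_n$ with $x_{-1}=0$. Then bound $\|\cdot\|$ by a Sobolev norm of integer order, in which the bumps are orthogonal.

Kicks outside bins $1,\dots,N$ contribute to the records only multiples of $a^n$ and $a^{N-n}$. By Eq. (14), such *boundary terms* have mean square norm bounded uniformly in $N$. By the triangle inequality they do not affect the upper bounds on the rate below.

**2. Upper bounds in (i) and (ii).** Convexity gives $D\le\frac12\langle|x-x'|_G^2\rangle$ for any coupling of the kick contributions $x$ and $x'$ to the reversed and forward records. By Eq. (14) this is $O(N)$, so $\Sigma(\tau)<\infty$.

For $s<1$, choose the forward kicks to be $-K_j$. Up to boundary terms, Eq. (13) shows that $x-x'$ is the response to

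$$\sum_{j=1}^NK_j\big[u((j-1)\tau-t)+(1-a)\chi_j(t)\big].$$

Cross terms between different $j$ average to zero. Moreover $\langle K^2\rangle/\tau\to\lambda\langle z^2\rangle$ and $(1-a)^2\|\chi_j\|^2\le C\tau^{1-s}\to0$. Hence $\limsup_{\tau\to0}\Sigma\le\frac12\lambda\langle z^2\rangle\|u\|^2$, which is the right side of Eq. (4).

**3. Upper bound in (iii).** Let the forward kicks $K'$ have law $P$ and contribute $x'(K')$ to the record. For fixed $x$ and any trial law $Q$,

$$D\big(G+x\,\|\,G+x'(K')\big)\le D(Q\|P)+\tfrac12\big\langle|x-x'(K')|_G^2\big\rangle_Q.\tag{15}$$

This is the usual variational bound for mixtures [17]. Its right side is the relative entropy of two joint laws of kicks and record, and its left side is that of their marginals.

Fix $h$ as in (iii), and smooth the step of $u$ by setting $u_\ell(t)=u(t)\int_0^{t/\ell}h$. Then $(\partial_t+\gamma)u_\ell=2\gamma h_\ell(t/\ell)/\ell$, with $h_\ell(y)=e^{-\gamma\ell y}h(y)$. Therefore

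$$\ell^{s-1}\|u_\ell\|^2=4\gamma^2\int\frac{dq}{2\pi}\frac{\ell^s\,|\hat h_\ell(q)|^2}{(q^2+\gamma^2\ell^2)S(q/\ell)}\;\xrightarrow[\ell\to0]{}\;\frac{4\gamma^2E[h]}{A}.\tag{16}$$

For $\ell\le1$ the factor multiplying $|\hat h_\ell|^2$ is at most $C(1+|q|^{s-2})$, and $\hat h_\ell$ decays rapidly, uniformly in $\ell$. This justifies the limit and shows that the left side is bounded for $\ell\le1$.

Now condition on the kicks of the reversed record, and keep in $\varphi$ only those in bins $1,\dots,N$. Give each kicked bin the width $\ell_j=\min\{1,\ell_0\,b(2\gamma K_j)\}$, where $b(\Delta)$ is the minimizer in Eq. (5). Let $\varphi_{\rm sm}$ be $\varphi$ with $u$ replaced by $u_{\ell_j}$ in the $j$th term. The remainder

$$K_n^*=B_n[\varphi-\varphi_{\rm sm}]-aK_n,\qquad1\le n\le N,$$

vanishes outside a set $\mathcal A$ of at most $\sum_j(\ell_j/\tau+2)$ bins. Cross terms again cancel by symmetry, so $\langle\sum_nK_n^{*2}\rangle\le CN\tau$.

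Under $Q$, let $K_1',\dots,K_N'$ vanish outside $\mathcal A$. Inside $\mathcal A$, let them be independent and uniform within a distance $\tau^{(1+s)/2}$ of $K_n^*$. Earlier kicks keep their original law. Equation (12) gives

$$D(Q\|P)\le N\lambda\tau+(L+C)|\mathcal A|+C\sum_nK_n^{*2}.$$

Up to boundary terms, $x-x'$ is the response to $\varphi_{\rm sm}-\sum_n(K'_n-K_n^*)\chi_n$. Smoothing intervals that extend to negative times add only another boundary term, because $\ell_j\le1$. The variables $K'_n-K^*_n$ are independent and centered, so by Eq. (14) they add at most $C|\mathcal A|$ to the mean square norm. Averaging Eq. (15) over the reversed kicks and using convexity, we find

$$\Sigma(\tau)\le C+\frac1\tau\Big\langle\mathbf 1_{K_1\ne0}\Big[\Big(\frac{\ell_1}\tau+2\Big)(L+C)+\frac{K_1^2}2\|u_{\ell_1}\|^2\Big]\Big\rangle.$$

Divided by $v$, the square bracket is at most $C(1+K_1^2)$, so it is uniformly integrable given $K_1\neq0$. By Eq. (16), the right side divided by $v$ tends to

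$$\lambda\Big\langle b+\frac{E[h](2\gamma z)^2}{2Ab^{s-1}}\Big\rangle,\qquad b=b(2\gamma z).$$

Letting $E[h]\to e_s$ proves the upper bound in Eq. (6).

**4. Reduction to a finite time.** Let $D_T=D(\tilde Y\|Y)$, restricted to the bins inside $[0,T]$. We claim that for each $\epsilon>0$ there is a $T_0$, independent of $\tau$ and $T$, such that

$$\Sigma(\tau)\ge\frac{D_T}{(1+\epsilon)(T+T_0+\tau)}.\tag{17}$$

Divide the record into copies of this block, separated by gaps of $\lceil T_0/\tau\rceil$ bins. Take an even, rapidly decaying probability density whose Fourier transform is supported in $[-1,1]$. Rescale it to width $1/T_0$ and convolve it with $S$ to obtain $S'$. By our assumptions $\ln S$ is uniformly continuous and $S(k+k')/S(k)\le C(1+|k'|)^s$. Hence $S'/S\to1$ uniformly as $T_0\to\infty$.

A force with spectrum $S'$ is uncorrelated across the gaps. For large $T_0$, the covariance matrix of the $B_n[\Omega]$ in all the blocks is therefore at most $r=1+\epsilon$ times its block-diagonal part. For Gaussian vectors with this property, Theorem 1(i) of Chen, Dafnis and Paouris [18] states that nonnegative functions $\Phi_i$ of the separate blocks obey

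$$\Big\langle\prod_i\Phi_i\Big\rangle\le\prod_i\langle\Phi_i^{\,r}\rangle^{1/r}.$$

The same holds for functions of the blocks of $Y$: average over the independent kicks first, then use Jensen's inequality. Insert $\sum_i\psi(\text{block }i)/r$ in Eq. (10). Each block contributes at least $[\langle\psi\rangle_{\tilde Y}-\ln\langle e^\psi\rangle_Y]/r$, and optimizing over $\psi$ proves Eq. (17).

Since $H(\tau)\ne0$, the laws of $\omega$ and $\tilde\omega$ differ. Each stationary record is determined by its residuals, so $D_T>0$ for some $T$. This completes (i).

**5. Lower bound in (ii).** As $\tau\to0$, the partial sums of $Y$ and $\tilde Y$ converge in law in $L^2[0,T]$ to $\int_0^t(\Omega+\xi)$ and $\int_0^t(\Omega+\varphi_0-\xi)$, where $\varphi_0(t)=\sum_jz_ju(t_j-t)$. The integral of $\Omega$ is continuous, because $S$ is bounded. The jumps can thus be read from either limiting path, and they have the same law in both.

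Condition on the jumps, and call them $-z_j$. Take a smooth $f_0$ supported in $[-d,d]$, and set $f(t)=\sum_jz_jf_0(t_j-t)$, summed over $t_j\in[d,T-d]$. In Eq. (10), let $\psi$ be the integral of $f$ against the continuous part of the path. Averaging over the jumps removes the cross terms. Lower semicontinuity then gives

$$\liminf_{\tau\to0}D_T\ge\lambda(T-2d)\langle z^2\rangle\Big[\int f_0u\,dt-\frac12\int\frac{dk}{2\pi}S|\hat f_0|^2\Big].$$

The supremum of the bracket over $f_0$ is $\frac12\|u\|^2$. Equation (17), with $T\to\infty$ and then $\epsilon\to0$, completes (ii). At $s=1$ we have $\|u\|=\infty$, and the same argument shows that $\Sigma(\tau)$ diverges.

**6. A statistic for $s>1$.** Set

$$p=\lceil s/2\rceil,\qquad w_n=Y_n/B_n[1],\qquad\bar\Omega_n=B_n[\Omega]/B_n[1].$$

Fix $T$ and a cutoff $M$, and let $W=2pJ(M)$. Around a bin $j$ we use the coordinate $y_n=(j-n)\tau/\ell_0$, and call the bins with $0<|y_n|\le W$ its *window*. Bin $j$ is a *clean step of height* $\Delta$ if two conditions hold:

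(a) For some constant $\bar w$, one has $|w_n-\bar w-\Delta\Theta(y_n)|\le1/L$ throughout the window.

(b) Every $p$th difference of $p+1$ consecutive $w_n$ in the same half of the window has modulus at most $L\tau^{(s-1)/2}$.

A *list* consists of at most $M$ pairs $(j_i,\Delta_i)$. The heights $\Delta_i$ are multiples of $L^{-2}$ in $[-M,M]$. The times $j_i\tau\in[0,T]$ are at least $\sqrt{\ell_0}$ away from each other and from the endpoints. Our statistic is

$$\psi=\kappa_s\,v\,\max\sum_iJ(\Delta_i),\tag{18}$$

where the maximum runs over lists of clean steps, including the empty list.

Consider first the reversed record. Differences of $\bar\Omega_n$ within a window have variance bounded by a positive power of $\ell_0$. Its $p$th differences have variance at most $\int S(k)\min(2,|k|\tau)^{2p}dk\le C\tau^{s-1}$. By Gaussian tails and a union bound, with probability tending to one $\bar\Omega$ uses at most half of the tolerances in (a) and (b), in every window.

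Between kicks, $\varphi$ is a single exponential whose amplitude is bounded in probability. Apart from its step $2\gamma K_j$, it contributes $O(\ell_0)$ to (a) and $O(\tau^p)$ to (b). The kicks are also separated as required, with probability tending to one. Every kicked bin is then a clean step of height $2\gamma K_j$, rounded to the grid. Since $\psi\ge0$, Fatou's lemma and monotone convergence give

$$\liminf_{M\to\infty}\,\liminf_{\tau\to0}\,\frac{\langle\psi\rangle_{\tilde Y}}{v}\ge\kappa_s\lambda T\langle J(2\gamma z)\rangle.\tag{19}$$

By Eqs. (10), (17) and (19), the lower bound in Eq. (6) follows once we show that $\ln\langle e^\psi\rangle_Y=o(v)$ at fixed $M$ and $T$.

**7. Clean steps in the forward record.** A *pattern* specifies which bins in the windows of a list are kicked. The number of lists is polynomial in $1/\tau$, and each has at most $2^{2MW\ell_0/\tau}=e^{o(v)}$ patterns. It therefore suffices to prove, uniformly over lists and patterns, that

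$$\Pr(\text{clean steps and pattern})\le\exp\Big\{-v\Big[\kappa_s\sum_iJ(\Delta_i)-o(1)\Big]\Big\}.\tag{20}$$

For uniformity, it is enough that every sequence of lists and patterns with $\tau\to0$ has a subsequence obeying Eq. (20). By compactness, we may assume that the number of steps is constant and the heights converge. We may also assume that in window $i$ the set $\{y_n:K_n=0\}\cup\{0\}$ converges in Hausdorff distance to a closed set $F_i\subset[-W,W]$. Let $m(F)$ be the Lebesgue measure of $[-W,W]\setminus F$.

We first bound the probability of the kicks. A finite union of closed intervals disjoint from $F_i$ eventually contains only kicked bins. Window $i$ thus contains at least $[m(F_i)-o(1)]\ell_0/\tau$ of them. Condition on $\Omega$ and reveal the $K_n$ in increasing order. Except in the first $p$ bins of each half-window, (b) confines $K_n$ to an already determined interval of length at most $2L\tau^{(s+1)/2}$. By Eq. (12), the probability that $K_n$ is nonzero and lies there is at most $CL\tau^{(s+3)/2}=CLe^{-L}$. Hence

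$$\Pr(\text{clean steps and pattern}\mid\Omega)\le\exp\Big\{-v\Big[\sum_im(F_i)-o(1)\Big]\Big\}.\tag{21}$$

This conditional probability vanishes outside the event $\mathcal E$ that $\bar\Omega_n$ satisfies (a) on the unkicked bins of each window. We now bound $\Pr(\mathcal E)$. Write $c(g)=\int g\,dc$. Call a signed measure $c$ *admissible* for $F$ if it has finite support in $F\setminus\{0\}$ and annihilates polynomials of degree less than $p$. Define

$$V(c)=\int\frac{dq}{2\pi}\frac{|\hat c(q)|^2}{|q|^s},\qquad I(F,\Delta)=\sup_{c\ \rm admissible}\Big[\Delta\,c(\Theta)-\frac A2V(c)\Big].$$

Fix an admissible $c_i$ for each $F_i$, and move its atoms to the nearest unkicked bins. Then change $p$ of its weights by $o(1)$, so that it again annihilates these polynomials. This is possible because the Vandermonde matrix of $p$ distinct points is invertible. Call the resulting measure $c_i^\tau$, with weights $c^\tau_{i,n}$.

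On $\mathcal E$, the Gaussian variable $Z=\sum_{i,n}c_{i,n}^\tau\bar\Omega_n$ is at least $\sum_i\Delta_ic_i(\Theta)-o(1)$. Its variance satisfies

$$v\langle Z^2\rangle=\int\frac{dq}{2\pi}\,\frac{S(q/\ell_0)}{\ell_0^s}\,|\beta(q/\ell_0)|^2\,\Big|\sum_ie^{\mathrm iqj_i\tau/\ell_0}\,\hat c_i^\tau(q)\Big|^2\to A\sum_iV(c_i).$$

Here $\beta$ is the Fourier transform of the normalized bin weight, so $|\beta|\le1$ and $\beta(q/\ell_0)\to1$. The integrand is dominated by the integrable function $C|q|^{-s}\min(1,|q|^{2p})$. The cross terms vanish by the Riemann–Lebesgue lemma, because different steps are at least $\sqrt{\ell_0}\gg\ell_0$ apart.

Markov's inequality for $e^{vZ}$, followed by optimization over the $c_i$, gives

$$\limsup\,v^{-1}\ln\Pr(\mathcal E)\le-\sum_iI(F_i,\Delta_i).$$

Together with Eq. (21), this reduces Eq. (20) to the deterministic inequality

$$m(F)+I(F,\Delta)\ge\kappa_sJ(\Delta),\qquad0<|\Delta|\le M.\tag{22}$$

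**8. Proof of Eq. (22).** For general $s>1$, put $b=J(\Delta)$, so that $2pb\le W$. If $m(F)\ge b$, the inequality holds for any $\kappa_s\le1$. Otherwise $F$ meets every subinterval of $[-W,W]$ of length $b$. Choose points of $F$ with $y_0\in[b,2b]$ and $y_i\in[-2ib,-(2i-1)b]$ for $i=1,\dots,p$.

Let $c(g)$ be $g(y_0)$ minus its Lagrange extrapolation from $y_1,\dots,y_p$. This measure is admissible, its weights are bounded in terms of $p$, and $c(\Theta)=1$. Scaling gives $V(c)\le C_sb^{s-1}$. Optimizing the amplitude of $c$ yields $I\ge\Delta^2/(2AC_sb^{s-1})$. By Eq. (5), this is $J(\Delta)$ times a positive constant depending only on $s$.

The same measure with $b=1$ shows that $e_s>0$. Applied to $g(y)=\int_0^yh$, it gives $1=c(g)^2\le V(c)E[h]$ by Cauchy–Schwarz.

Now let $s=2p$. Suppose that $g$ passes from $0$ to $\Delta$ over an interval of length $b$, with derivatives of orders $1,\dots,p-1$ vanishing at both ends. Then

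$$\int(g^{(p)})^2\ge(2p-1)\Big[\frac{(2p-2)!}{(p-1)!}\Big]^2\frac{\Delta^2}{b^{2p-1}}.\tag{23}$$

To see this, rescale to $[0,1]$ and let $\Lambda$ be the shifted Legendre polynomial of degree $p-1$. Integration by parts gives $|\int g^{(p)}\Lambda|=|\Delta|(2p-2)!/(p-1)!$, while $\int\Lambda^2=1/(2p-1)$. Cauchy–Schwarz proves Eq. (23). By Rodrigues' formula, equality holds for $g'\propto y^{p-1}(1-y)^{p-1}$. This function is a limit, in the Sobolev norm of order $p-1$, of smooth functions supported in $(0,1)$. Since $E[g']=\int(g^{(p)})^2$, we obtain the value of $e_{2p}$ in Eq. (7).

It remains to show that $\kappa_{2p}=1$, and we may assume $I<\infty$. An admissible $c$ acts as $c(g)=\int P_c\,g^{(p)}$, where $P_c$ is, up to sign, its compactly supported $p$-fold primitive. By Parseval's identity $V(c)=\int P_c^2$. Optimizing the amplitude in the definition of $I$ gives

$$\Delta^2c(\Theta)^2\le2AI\int P_c^2 .$$

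By the Riesz representation theorem, there is a function $g\in C^{p-1}$ with $\int(g^{(p)})^2\le2AI$ and $c(g)=\Delta c(\Theta)$ for every admissible $c$. Thus $g-\Delta\Theta$ agrees on $F\setminus\{0\}$ with a polynomial of degree less than $p$. Subtracting that polynomial, we may take $g=\Delta\Theta$ on $F\setminus\{0\}$.

If $F\cap(0,W]$ or $F\cap[-W,0)$ is finite, then $m(F)\ge W\ge J(\Delta)$. Otherwise let $y_+$ and $y_-$ be their respective accumulation points closest to zero, and put $b=y_+-y_-$. The set $F$ is countable between these points, so $m(F)\ge b$. By continuity $g(y_-)=0$ and $g(y_+)=\Delta$, so $b>0$. By repeated use of Rolle's theorem, the derivatives of orders $1,\dots,p-1$ vanish at $y_\pm$. Equation (23) now gives

$$m(F)+I(F,\Delta)\ge b+\frac{e_{2p}\Delta^2}{2Ab^{2p-1}}\ge J(\Delta).$$

This completes the proof of (iii), and hence of Eq. (8).

**9. The one-step estimator.** For $s>1$ the force is continuous in mean square, and a given bin is kicked with probability $O(\tau)$. The pair $(\omega_0,(\omega_1-\omega_0)/\tau)$ thus converges in law to $(\omega,\Omega-\gamma\omega)$. For the reversed pair the limit is $(\omega,\gamma\omega-\Omega)$. These laws differ, because the stationary energy balance gives

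$$\langle\omega(\Omega-\gamma\omega)\rangle=-\lambda\langle z^2\rangle/2\ne0 .$$

Relative entropy is invariant under this change of variables and is lower semicontinuous, so $\liminf\tau\Sigma_1>0$. This proves (iv).

*Conclusions.* In the model of Ref. [5], the velocity record of the intruder has a finite irreversibility rate at each resolution, and Eq. (8) gives its growth in terms of the fitted parameters. The rate is linear in the kick amplitude and inversely proportional to the amplitude of the hidden noise, on which $H(t)$ does not depend. More generally, the smoothness of the hidden force decides whether the rate stays bounded, with a threshold at $s=1$. For even $s$, the step-counting statistic (18) attains the full asymptotic rate as its cutoffs are removed.

The asymptotic laws concern instantaneous samples of $\omega$ with $\lambda\tau\to0$. The 2 kHz data of Ref. [5] have $\lambda\tau\approx0.5$–$0.8$, so Eq. (8) describes finer sampling than was used there. The exact prefactor for $s>1$ not even, and the growth law at $s=1$, remain open. The proofs use only Eq. (1) and the stated assumptions on the noises, so they apply equally to other linear probes of this form, such as a trapped particle kicked by an active bath.

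**References**

[1] P. Gaspard, J. Stat. Phys. **117**, 599 (2004).

[2] É. Roldán and J. M. R. Parrondo, Phys. Rev. Lett. **105**, 150607 (2010).

[3] G. Weiss, J. Appl. Probab. **12**, 831 (1975).

[4] D. Lucente, A. Baldassarri, A. Puglisi, A. Vulpiani, and M. Viale, Phys. Rev. Research **4**, 043103 (2022).

[5] D. Lucente, M. Viale, A. Gnoli, A. Puglisi, and A. Vulpiani, Phys. Rev. Lett. **131**, 078201 (2023); arXiv:2302.06937.

[6] Y. Pomeau, J. Phys. (Paris) **43**, 859 (1982).

[7] L. Da Costa and G. A. Pavliotis, arXiv:2212.05125.

[8] D. Lucente, A. Puglisi, M. Viale, and A. Vulpiani, arXiv:2306.14558.

[9] Y. Huang and J.-M. Park, arXiv:2612.03756.

[10] D. Lucente *et al.*, arXiv:2410.15925.

[11] G. Knotz, T. M. Muenker, T. Betz, and M. Krüger, arXiv:2603.16517.

[12] Y. Cheng, R. Bao, and Z. Hou, arXiv:2604.25749.

[13] P. Raux, A. M. Maier, and U. Seifert, arXiv:2608.03619.

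[14] R. N. Costa Filho, arXiv:2612.08868.

[15] H. W. Alt and L. A. Caffarelli, J. Reine Angew. Math. **325**, 105 (1981).

[16] P. Dupuis and R. S. Ellis, *A Weak Convergence Approach to the Theory of Large Deviations* (Wiley, New York, 1997).

[17] J. R. Hershey and P. A. Olsen, in *Proc. IEEE ICASSP 2007*, Vol. 4, p. 317.

[18] W.-K. Chen, N. Dafnis, and G. Paouris, Adv. Math. **280**, 643 (2015); arXiv:1306.2410.
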